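\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Classification of f-symbols in generalized Taub-NUT spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All f-symbols, and in particular all Killing-Yano tensors of valence two, are
determined for the generalized Taub-NUT metrics with two arbitrary radial
functions. No ansatz is made for the f-symbol. A non-trivial symmetric part
occurs exactly for flat space, for cylinders, for the original Taub-NUT metric
and for one further family. This family belongs to the Iwai-Katayama class and
is a counterexample to the non-existence statement of Cot\u{a}escu and
Visinescu. It has complete analogues with holonomy $SO(2p)$ in every dimension
$2p\geq4$. We also determine which of the four-dimensional f-symbols generate
supersymmetries of the spinning particle.
\end{abstract}

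\section{Generalized and extended Taub-NUT spaces}

The geodesics of the Euclidean Taub-NUT space have a conserved vector of
Runge-Lenz type \cite{GM,GR}. Iwai and Katayama \cite{IK} looked for the same
symmetry among the \emph{generalized} Taub-NUT metrics
\begin{equation}\label{metric}
ds^2=f(r)(dr^2+r^2d\theta^2+r^2\sin^2\theta\,d\varphi^2)
+g(r)(d\chi+\cos\theta\,d\varphi)^2 .
\end{equation}
In this paper $f$ and $g$ are any smooth positive functions on an open interval
$I\subset(0,\infty)$, and the manifold is $I\times S^3$. The \emph{extended}
Taub-NUT metrics are those with
\begin{equation}\label{ext}
f=\frac{a+br}{r},\qquad g=\frac{ar+br^2}{1+cr+dr^2}.
\end{equation}
Besides the energy $\mathcal E$, the charge $J_0=p_\chi$ and the angular
momentum $\vec J=\vec x\times\vec p+J_0\vec x/r$, their geodesics conserve
\begin{equation}\label{RL}
\vec S=\vec p\times\vec J+\Big(\frac c2J_0^2-a\mathcal E\Big)\frac{\vec x}{r}.
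\end{equation}
The original Taub-NUT metric has $ab\neq0$, $c=2b/a$, $d=b^2/a^2$. We allow all
signs of $a$ and $b$ compatible with $f>0$.

Put $dt=\sqrt f\,dr$, $B=r\sqrt f$, $C=\sqrt g$. Then
\[
ds^2=dt^2+B^2(\sigma_1^2+\sigma_2^2)+C^2\sigma_3^2 ,
\]
where $\sigma_3=d\chi+\cos\theta\,d\varphi$ and
$d\sigma_3=\sigma_1\wedge\sigma_2$ cyclically. We use the coframe $e^0=dt$,
$e^{1,2}=B\sigma_{1,2}$, $e^3=C\sigma_3$. Let $\nu=C/(2B^2)$. Throughout, an
over-dot means $\nu^{-1}d/dt$, and
\[
Y=\dot B/B,\qquad Z=\dot C/C,\qquad E=2B^2/C^2 .
\]
These functions obey
\[
\dot E=2(Y-Z)E,\qquad \dot\nu=(Z-2Y)\nu,\qquad B^{-2}=2\nu^2E .
\]
Reversing $t$ changes the signs of $Y$ and $Z$. For the metrics (\ref{ext}),
with $\Delta=1+cr+dr^2$, the dot is $2r\sqrt\Delta\,d/dr$ and
\begin{equation}\label{extY}
E=2\Delta,\qquad Y=\sqrt\Delta\;\frac{a+2br}{a+br}.
\end{equation}

The following subclasses will appear. Each condition is an identity on $I$.
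\begin{itemize}
\item \emph{Round metrics}: $E=2$. They have constant curvature when
$\dot Y=Y^2-1$, and are flat when $Y^2=1$.
\item \emph{Cylinders}: $Y=Z=0$.
\item \emph{Taub-NUT metrics}: $Z^2=1$, $2E=(Y+Z)^2$. For fixed signs of $Z$
and $Y+Z$ this is a first order system for $B,C$. The original Taub-NUT metrics
solve it with $YZ=1+2br/a$, and up to reversal of $t$ they realize all non-flat
initial data.
\item \emph{Eguchi-Hanson metrics}: $Y^2=1$, $Z=(E-1)Y$. Here
$C^2/B^2=1-{\rm const}/B^4$.
\item \emph{Screw metrics}: $YZ=1$, $E=2Y^2$. After a shift and possibly a
reversal of $t$, integration gives
\begin{equation}\label{screw}
B=\frac t2,\qquad Z=\frac CB=\frac1{\sqrt{1+\mu t^2}}
\end{equation}
with $\mu$ constant. These are the metrics (\ref{ext}) with $b=d=0$ and
$\mu=c/(4a)$. The name is explained in Section 4.
\end{itemize}
The last three classes satisfy $\dot Y=Y^2-1$. They meet one another, and the
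round class, only in flat space.

\section{f-symbols and Killing-Yano tensors}

An \emph{f-symbol} \cite{GRH} is a tensor $F_{\mu\nu}$, with no symmetry
assumed, such that
\begin{equation}\label{fs}
D_\lambda F_{\mu\nu}+D_\mu F_{\lambda\nu}=0 .
\end{equation}
Equivalently, $F(P,\cdot)$ is parallel along every geodesic, $P$ being the
velocity. The antisymmetric solutions are the Killing-Yano tensors, and the
metric is always a solution. We call an f-symbol \emph{proper} if its symmetric
part is not a constant multiple of the metric. Gibbons, Rietdijk and van Holten
showed that
$F^\mu{}_a\Pi_\mu\psi^a+\frac i{3!}\mathcal C_{abc}\psi^a\psi^b\psi^c$
is a conserved supercharge of the spinning particle exactly when (\ref{fs})
holds and the three-form $\mathcal C$ satisfies
\begin{equation}\label{cubic}
D_\mu\mathcal C_{abc}=-(R_{\mu\nu ab}F^\nu{}_c+R_{\mu\nu bc}F^\nu{}_a
+R_{\mu\nu ca}F^\nu{}_b).
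\end{equation}
For a Killing-Yano tensor this equation is always solvable \cite{GRH}.

The original Taub-NUT space has three parallel complex structures and a fourth
Killing-Yano tensor. Their symmetrized products give the Runge-Lenz tensors, up
to products of Killing vectors \cite{GR,VV}. Visinescu \cite{MV} studied such
factorizations for the other metrics (\ref{ext}) and concluded that they have no
Killing-Yano tensors. Cot\u{a}escu and Visinescu \cite{CV} then examined scalar
and vector f-symbols with a prescribed symmetric part and concluded that
f-symbols are absent too. They also noted the lack of explicit examples. Popa
and Tintareanu-Mircea \cite{PT} later found examples on static Robertson-Walker
spaces, which are products of a Killing one-form with the parallel form $dt$.

Equation (\ref{fs}) is a case of the vector-valued Killing forms prolonged by
Somberg and Zima \cite{SZ}. Its antisymmetric solutions are much better
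understood than the proper ones. Gauduchon and Moroianu \cite{GaM} described the
Riemannian four-manifolds which carry one, and the invariant Killing-Yano tensor
met below belongs to their Calabi case. The four Killing-Yano tensors of the
round metrics are known from Robertson-Walker spaces \cite{AEOV}.

We shall solve (\ref{fs}) completely for all the metrics (\ref{metric}).

\medskip\noindent\textbf{Theorem.} \emph{The dimensions of the space of
f-symbols of (\ref{metric}), the metric included, and of its subspace of
Killing-Yano tensors are given by the first row of the following table which
applies.}
\begin{center}
\begin{tabular}{lcc}
\hline
metric & f-symbols & Killing-Yano\\
\hline
flat & 40 & 10\\
round, of constant curvature & 11 & 10\\
round cylinder & 12 & 4\\
round & 5 & 4\\
cylinder & 6 & 0\\
Taub-NUT & 8 & 4\\
screw & 5 & 1\\
Eguchi-Hanson & 4 & 3\\
$\dot Y=Y^2-1$ & 2 & 1\\
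any other & 1 & 0\\
\hline
\end{tabular}
\end{center}
\emph{Proper f-symbols exist exactly for flat space, cylinders, Taub-NUT metrics
and screw metrics. Every f-symbol extends to a supercharge, except for the
proper f-symbols of the non-flat screw metrics, none of which does.}
\medskip

To specialize this to (\ref{ext}), insert (\ref{extY}) in $\dot Y=Y^2-1$ and
compare powers of $r$. The result is
\[
a^2d+abc=3b^2,\qquad b(2ad-bc)=0 ,
\]
whose solutions are $b=d=0$ and the original Taub-NUT values. The round case is
$c=d=0$, and there are no cylinders. For the extended Taub-NUT metrics the table
therefore becomes
\begin{center}
\begin{tabular}{lcc}
\hline
parameters & f-symbols & Killing-Yano\\
\hline
$b=c=d=0$ & 40 & 10\\
$ab\ne0$, $c=2b/a$, $d=b^2/a^2$ & 8 & 4\\
$b=d=0$, $c\neq0$ & 5 & 1\\
$c=d=0$, $b\neq0$ & 5 & 4\\
all others & 1 & 0\\
\hline
\end{tabular}
\end{center}
The last row is the conclusion of \cite{CV}, now without assumptions on $F$. The
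third and fourth rows are curved exceptions to the statements of \cite{MV,CV}.

\section{Classification of f-symbols}

The tensor $D_\kappa D_\lambda F_{\mu\nu}$ is skew in $\lambda,\mu$, and its
part skew in $\kappa,\lambda$ is fixed by the Ricci identity. As for Killing
vectors, it is therefore a linear function of $F$. So an f-symbol is determined
by $F$ and $DF$ at one point, and the complex f-symbols form a
finite-dimensional representation of $SU(2)\times U(1)$. It suffices to find the
multiplets of spin $j$ and charge $q$, where $i\mathcal L_{\partial_\chi}F=qF$.
By complex conjugation we may take $q\geq0$. A multiplet with $q>0$ and its
conjugate contribute $2(2j+1)$ real solutions.

\paragraph{The radial equations.}
Let $X_i$ be dual to $\sigma_i$, put $X_\pm=X_1\pm iX_2$, and introduce the null
frame
\[
l=\partial_t+iX_3/C,\qquad n=\bar l,\qquad m=X_+/B,\qquad k=\bar m .
\]
The Levi-Civita connection is given by
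\begin{gather*}
D_ll=\nu Zl,\quad D_ln=-\nu Zn,\quad D_lm=\nu(1-E)m,\quad D_lk=-\nu(1-E)k,\\
D_ml=\nu(Y+1)m,\quad D_mn=\nu(Y-1)m,\quad D_mm=0,\\
D_mk=-\nu(Y-1)l-\nu(Y+1)n
\end{gather*}
and the conjugate formulas. The \emph{weight} $s$ of a frame component is the
number of its indices $m$ minus the number of its indices $k$. Such a component
is an eigenfunction of $iX_3$ with eigenvalue $q-s$. Hence $N=j+q$ is an
integer, and
\[
F(e_a,e_b)=F_{ab}(t)\,\mathcal Y_s,\qquad q-j\leq s\leq N ,
\]
with Wigner functions $\mathcal Y_s$ of spin $j$. The radial functions $F_{ab}$
are common to the whole multiplet, and we set them to zero for weights outside
this range. For $q-j\le s<N$ we normalize
\[
X_+\mathcal Y_s=\mathcal Y_{s+1},\qquad
X_-\mathcal Y_{s+1}=-\lambda_s\mathcal Y_s,\qquad
\lambda_s=(N-s)(N+1+s-2q).
\]

At any given point, some non-zero member of the multiplet has $\mathcal Y_s=0$
for all $s\neq N$. The components of $F$ have weight at most 2, and so do the
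non-zero components of $DF$, by (\ref{fs}). Since $F$ and $DF$ cannot both
vanish at the point,
\begin{equation}\label{bound}
N=j+q\leq2 .
\end{equation}

Put $K=qE$, so that $\dot K=2(Y-Z)K$. If $\beta$ is the number of indices $l$
minus the number of indices $n$, the radial parts of $(D_lF)_{ab}$ and
$(D_nF)_{ab}$ are $\nu[\dot F_{ab}\pm(K-s-\beta Z)F_{ab}]$, with the upper sign
for $l$. We name the radial functions as follows:
\begin{gather*}
F_{mm}=\frac{w}{B\nu},\quad F_{lm}=u-z,\quad F_{nm}=u+z,\quad
F_{ml}=v-y,\quad F_{mn}=v+y,\\
F_{ll}=-B\nu(G_-+H_-),\qquad F_{nl}=-B\nu(G_--H_-),\\
F_{ln}=-B\nu(G_++H_+),\qquad F_{nn}=-B\nu(G_+-H_+),\\
F_{mk}=-2B\nu M_+,\qquad F_{km}=-2B\nu M_- .
\end{gather*}
Let $(ab;c)$ denote the equation $(D_aF)_{bc}+(D_bF)_{ac}=0$. It is imposed
whenever its weight lies between $q-j$ and $N$.

The equations of weight two, $(mm;l)$, $(mm;n)$, $(lm;m)$, $(nm;m)$, are
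\begin{equation}\label{w2}
v=Yw,\qquad y=-w,\qquad z=(K-3)w,\qquad \dot w=Zw-u .
\end{equation}
In weight one, $(ll;m)$, $(nn;m)$, $(ln;m)$ give
\begin{equation}\label{uz}
\dot u=0,\qquad Zu+(K-1)z=0,\qquad \dot z=Zz+(K-1)u .
\end{equation}
The four equations $(am;c)$ with $a,c\in\{l,n\}$ give
\begin{equation}\label{GH}
\begin{aligned}
G_\pm&=\dot v\pm\dot y-Y(v\pm y)-(Y\mp1)u,\\
H_\pm&=(K-2\pm Z)(v\pm y)+(Y\mp1)z ,
\end{aligned}
\end{equation}
and $(mm;k)$, $(mk;m)$ give
\begin{equation}\label{M}
M_+=Yv+y,\qquad M_-=2Yu+Yv-y-\lambda_1Ew .
\end{equation}
In weight zero, the six equations containing only $l$ and $n$ are
\begin{equation}\label{leaf}
\begin{aligned}
&\dot F_{ll}=(2Z-K)F_{ll},&&\dot F_{nl}=KF_{nl},&&F_{ll}+F_{nl}={\rm const},\\
&\dot F_{nn}=(2Z+K)F_{nn},&&\dot F_{ln}=-KF_{ln},&&F_{nn}+F_{ln}={\rm const}.
\end{aligned}
\end{equation}
They imply
\begin{equation}\label{leaf2}
\dot G_\pm=(Y-Z)G_\pm,\qquad ZG_\pm=(K\pm Z)H_\pm .
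\end{equation}
The sums and differences of the pairs $(lm;k),(nm;k)$ and $(lk;m),(nk;m)$ are
\begin{align}
2\dot M_++2(Z-2Y)M_++(Y-1)G_-+(Y+1)G_+&=E(F_{lk}+F_{nk}),\label{sp}\\
2\dot M_-+2(Z-2Y)M_-+(Y+1)G_-+(Y-1)G_+&=-2\lambda_0Eu,\label{sm}\\
2(K-1)M_++(Y-1)H_-+(Y+1)H_+&=E(F_{lk}-F_{nk}),\label{dp}\\
2(K+1)M_-+(Y+1)H_-+(Y-1)H_+&=2\lambda_0Ez .\label{dm}
\end{align}
Finally, $(mk;l)$ and $(mk;n)$ are
\begin{equation}\label{mk}
\begin{aligned}
2YG_--(Y+1)M_--(Y-1)M_+&=E\,[F_{kl}-\lambda_0(v-y)],\\
2YG_+-(Y-1)M_--(Y+1)M_+&=E\,[F_{kn}-\lambda_0(v+y)].
\end{aligned}
\end{equation}
When the lowest weight is 1 we have $\lambda_0=0$, and
(\ref{leaf})--(\ref{mk}) hold trivially. All coefficients are real, so the
radial functions may be taken real.

We record two consequences. If $N=1$ and $u,v,y,z$ vanish on an interval, then
(\ref{GH}), (\ref{M}), (\ref{sp}), (\ref{dp}) and (\ref{mk}) give $F=0$ there,
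and hence everywhere. Secondly, for $q>0$ we may assume
\begin{equation}\label{half}
G_+=H_+=0 .
\end{equation}
Indeed, let $\tau>0$ solve $\dot\tau=K\tau$; it is strictly monotone. By
(\ref{leaf}), $F_{nl}\propto\tau$ and $F_{ll}\propto C^2/\tau$ have a constant
sum. Unless both vanish, it follows that
\begin{equation}\label{Ctau}
C^2=A_1\tau+A_2\tau^2 ,
\end{equation}
with constants $A_i$, and $A_1\neq0$ if $G_-\neq0$. In the same way, unless
$F_{ln}=F_{nn}=0$, the function $C^2$ is a combination of $\tau^{-1}$ and
$\tau^{-2}$. The two forms are incompatible, so one of the pairs vanishes.
Reversal of $t$ exchanges the pairs, which proves (\ref{half}).

We now go through the multiplets allowed by (\ref{bound}).

\paragraph{Scalar f-symbols, $j=q=0$.}
For $q=0$ and $j\leq1$ take $\mathcal Y_0$ real; for $j=1$ this gives
$\overline{\mathcal Y_1}=-2\mathcal Y_{-1}$. Conjugation exchanges $l$ with $n$
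and $m$ with $k$, and keeps the radial functions real. We may thus assume
$\bar F=\varepsilon F$ with $\varepsilon=\pm1$. Writing $G,H,M$ for
$G_-,H_-,M_-$, this means
\begin{equation}\label{par}
G_+=\varepsilon G,\qquad H_+=-\varepsilon H,\qquad M_+=\varepsilon M,
\end{equation}
and that $F_{nk},F_{lk},F_{kn},F_{kl}$ equal $-2\varepsilon$ times
$F_{lm},F_{nm},F_{ml},F_{mn}$. The equations of negative weight then follow by
conjugation. Those of weight zero are equivalent to
\begin{equation}\label{q0}
\dot G=(Y-Z)G,\qquad \dot H=(Y-Z)H,\qquad Z(G+H)=0
\end{equation}
together with, for $\varepsilon=1$,
\begin{equation}\label{even}
\begin{gathered}
\dot M+(Z-2Y)M+YG=-\lambda_0Eu,\\
M+H=\lambda_0Ez,\qquad Y(G-M)=-\lambda_0Ev,
\end{gathered}
\end{equation}
and, for $\varepsilon=-1$,
\begin{equation}\label{odd}
\begin{gathered}
\dot M+(Z-2Y)M+G=-\lambda_0Eu,\\
M+YH=\lambda_0Ez,\qquad YG-M=\lambda_0Ey .
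\end{gathered}
\end{equation}

In the scalar case $\lambda_0=0$, and both parities give $Y(G+H)=Z(G+H)=0$.
Unless the metric is a cylinder, $G+H$ vanishes at some point and so, by
(\ref{q0}), everywhere. For $\varepsilon=1$ we then have $G=M=-H$, and $F$ is a
multiple of the metric. For $\varepsilon=-1$ we have $M=YG$, and the remaining
equation is $(\dot Y-Y^2+1)G=0$. So there is a solution exactly when
$\dot Y=Y^2-1$, namely the Killing-Yano tensor
\begin{equation}\label{fY}
f_Y=e^0\wedge e^3+Y\,e^1\wedge e^2 .
\end{equation}
On a cylinder there are two even solutions and one odd solution: the metric,
$dt\otimes dt$ and $\sigma_3\otimes dt$.

\paragraph{Vector f-symbols, $j=1$, $q=0$.}
Now $\lambda_0=2$, and (\ref{uz}) reads $z=Zu$, $\dot z=Zz-u$.

Let $\varepsilon=1$. By (\ref{GH}) and (\ref{M}), conditions (\ref{par}) are
\[
\dot y=Yy-u,\qquad 2v=Zy+Yz,\qquad y=Yu .
\]
If $u=0$ everything vanishes. For $u=1$ we obtain
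\begin{equation}\label{sol}
\begin{gathered}
y=Y,\quad z=Z,\quad v=YZ,\quad \dot Y=Y^2-1,\quad \dot Z=Z^2-1,\\
G=-H=YZ^2-2Y-Z,\qquad M=Y(YZ+1).
\end{gathered}
\end{equation}
Equations (\ref{q0}) and the first equation (\ref{even}) become
\[
(Z^2-1)(YZ-1)=0,\qquad 2E=4Y^2-(YZ-1)(3YZ+1).
\]
Since $\dot Z=Z^2-1$, the equality $Z^2=1$ holds everywhere or nowhere. In the
first case $2E=(Y+Z)^2$ and the metric is Taub-NUT. In the second case $YZ=1$
and $E=2Y^2$, and it is a screw metric. Conversely, both classes satisfy the two
differential equations in (\ref{sol}). The other two equations (\ref{even})
reduce to $M-G=2EZ$, which also holds in both. Each class thus carries exactly
one even triplet. It is proper, since $F_{mk}=F_{km}$ does not vanish
identically and the spin is not zero.

Let $\varepsilon=-1$. Conditions (\ref{par}) are now
\[
\dot v=Y(u+v)=0,\qquad 2y=Z(v-u).
\]
If $u+v\neq0$, then $Y=0$ and the second equation (\ref{odd}) gives
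$Z(v-u+4Eu)=0$. On an interval where $Z\neq0$ the function $E$ is not constant,
which would force $u=v=0$. Hence $Z=0$, and then $u=y=z=0$. The metric is a
cylinder, and the solution is the triplet $\xi_i\otimes dt$, where $\xi_i$ are
the rotational Killing one-forms.

If $u+v=0$ we may take $u=1$. Then
\[
z=-y=Z,\qquad \dot Z=Z^2-1,\qquad H=-G=2-Z^2+YZ,\qquad M=Y+Z,
\]
and $F$ is antisymmetric. Equations (\ref{q0}) and (\ref{odd}) reduce to
\begin{gather*}
Z(\dot Y-Y^2+1)=3(Z-Y)(Z^2-1),\\
2E=3-3Z^2+2YZ+2Y^2-\dot Y,\qquad 2EZ=Y+Z+YH .
\end{gather*}
Eliminating $E$ from the second line gives the first line with the opposite sign
on the right, so both sides vanish. As $Z$ has at most one zero,
$\dot Y=Y^2-1$. Moreover either $Z^2=1$ and $2E=(Y+Z)^2$, or $Y=Z$ and $E=2$. In
both cases all three equations hold. So a Killing-Yano triplet exists exactly
for Taub-NUT metrics and for round metrics of constant curvature.

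\paragraph{Charged singlets, $j=0$, $q=1$.}
Only weight one occurs, so $K=E$ and $G_\pm=H_\pm=M_\pm=0$. Besides (\ref{uz}),
the equations are
\begin{gather*}
y=-Yv,\qquad \dot v=Y(u+v)=0,\qquad \dot y=Yy-u,\\
z=(E-2)y+Zv,\qquad (E-2)v+Zy+Yz=0 .
\end{gather*}
If $v=0$ everything vanishes. For $v=-1$ they become
\begin{gather*}
y=Y,\qquad z=(E-2)Y-Z,\\
Y(u-1)=0,\qquad \dot Y=Y^2-u,\qquad (E-2)(Y^2-1)=0 .
\end{gather*}
If $u\neq1$, then $Y=u=0$ and $E=2$. This is the round cylinder, and the real
solutions are $\sigma_1\otimes dt$ and $\sigma_2\otimes dt$.

If $u=1$, then $Y^2=1$ nowhere or everywhere. In the first case $E=2$ and the
curvature is constant. In the second case (\ref{uz}) gives
$(E-2)[(E-1)Y-Z]=0$. The bracket also vanishes on any interval where $E=2$,
because $Y=Z$ there. By continuity it vanishes everywhere, and the metric is
Eguchi-Hanson. In both cases $z=-Y$ and (\ref{uz}) holds, so we get two real
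Killing-Yano tensors.

\paragraph{Doublets, $j=q=1/2$.}
Here $E=2K$, $\lambda_0=1$, and negative weights do not occur. Assume
(\ref{half}) and write $G_-=2\Gamma$. By (\ref{leaf2}), $\Gamma$ vanishes
everywhere or nowhere. Equations (\ref{uz}), (\ref{half}), the sum and the
difference of (\ref{mk}), the difference of (\ref{dm}) and (\ref{dp}), and
(\ref{leaf2}) give, in this order,
\begin{subequations}\label{L}
\begin{align}
&Zu+(K-1)z=0,\label{L1}\\
&(K-2+Z)(v+y)+(Y-1)z=0,\label{L2}\\
&(K-Y^2)v=Y^2u-Y\Gamma,\label{L3}\\
&(K-1)y=Y(\Gamma-u),\label{L4}\\
&2Y\Gamma=[(K+3)Y+Z]u+(Y-Z)v,\label{L5}\\
&2Z\Gamma=(K-Z)[(K-2-Z)(v-y)+(Y+1)z].\label{L6}
\end{align}
\end{subequations}
We have used (\ref{L1}) and (\ref{L4}) to simplify (\ref{L5}). By (\ref{GH}),
$\dot v=Y(u+v)+\Gamma$ and $\dot y=Yy-u-\Gamma$. The sum and the difference of
(\ref{sp}) and (\ref{sm}) are then
\begin{align}
(u+v)\dot Y&=Y(Y-Z)(u+v)-2Y\Gamma-Ku,\label{D1}\\
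u\dot Y&=(Z-Y)y-2\Gamma-(K+1+YZ-2Y^2)u .\label{D2}
\end{align}

Suppose first that $\Gamma\neq0$ and $u\neq0$, say $u=1$. Then (\ref{Ctau})
holds with $A_1\neq0$, and (\ref{uz}) gives $z^2=1-A_3C^2$ with $A_3$ constant.
Further,
\[
Z=K\eta,\qquad \eta=\frac{A_1+2A_2\tau}{2A_1+2A_2\tau},\qquad
K(\eta+z)=z,\qquad Y=Z+\frac\tau2\frac{dK}{d\tau}.
\]
Since $\eta\not\equiv0$, there is an interval on which $z\neq0$. There $K,Y,Z$
are rational in $\tau$ and $z$, hence algebraic functions of $\tau$. Regard
(\ref{L}) as a homogeneous linear system for $(u,v,y,z,\Gamma)$ with these
coefficients. It has a non-zero solution, so its $5\times5$ minors vanish on the
interval, and therefore also after analytic continuation to $\tau=0$. At that
point $K,Y,Z$ are holomorphic, with $\eta=1/2$ and $z=\pm1$. Thus $Y=Z=K/2$,
with $K=2$ or $K=2/3$. Equations (\ref{L1}) and (\ref{L3})--(\ref{L5}) give
\[
(v,y,z,\Gamma)=(-2,2,-1,3)\,u\qquad\text{or}\qquad
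(v,y,z,\Gamma)=\big(-\tfrac65,-\tfrac43,1,\tfrac73\big)\,u
\]
respectively. In the first case (\ref{L6}) reads $6u=2u$. In the second case
(\ref{L2}) reads $28u/15=0$. So the system has rank five at $\tau=0$, a
contradiction.

Suppose next that $\Gamma\neq0$ and $u=0$. By (\ref{D2}), $(Y-Z)y=-2\Gamma$.
Hence $y\neq0$ and $K$ is strictly monotone. Equations (\ref{L1}), (\ref{L5}),
(\ref{L4}) and (\ref{L3}) give
\[
z=0,\quad v=-Yy,\quad 2(K-1)=Y(Z-Y),\quad (Y-1)(K-1-Y-Y^2)=0 .
\]
If $Y\equiv1$, then $Z=2K-1$ and (\ref{L6}) gives $K(K-1)=0$. On an interval
where $Y\neq1$ we have $K=1+Y+Y^2$ and, by (\ref{L2}), $Z=2-K$; hence
$Y(Y^2+4Y+1)=0$. Either way $K$ is constant on an interval, a contradiction.

Therefore $\Gamma=0$. Differentiating (\ref{L3}) and using (\ref{D1}) gives
$3KYu=0$. If $u\neq0$, then $Y=0$, which contradicts (\ref{D1}). So $u=0$. On an
interval where $K\neq1$ we would have $y=z=0$, and $v\neq0$ at some point. There
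(\ref{L5}), (\ref{L3}) and (\ref{L2}) give $Y=Z=-2$ and $K=4$, and (\ref{L6})
reads $24v=0$. Hence $K\equiv1$ and the metric is round.

If it is not flat, take an interval where $Y^2\neq1$. There (\ref{L3}),
(\ref{L2}) and (\ref{uz}) leave only
\[
u=v=0,\qquad y=-z,\qquad z={\rm const}\cdot B .
\]
These functions give $G_\pm=H_\pm=0$ and $M_\pm=\mp z$, and they solve
(\ref{uz})--(\ref{mk}) on all of $I$ for every round metric. The tensor is
antisymmetric, so we get four real Killing-Yano tensors.

\paragraph{Multiplets with $j+q=2$.}
We show that these occur only in flat space. Up to sign, the components of $DF$
of weight two are $(D_lF)_{mm}$ and $(D_nF)_{mm}$. By the argument for
(\ref{bound}), $w$ cannot vanish on an interval. Work on an interval where
$w\neq0$, and put $\alpha=u/w$, $\kappa=K-2$. From (\ref{w2}) and (\ref{uz}),
\begin{equation}\label{ak}
Z\alpha=1-\kappa^2,\qquad \dot\kappa=2\kappa\alpha,\qquad
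\dot\alpha=\alpha(\alpha-Z).
\end{equation}
(For $j=0$ there is no weight one, and $y=-w$ is already a contradiction.) For
$q=0$ we have $\kappa=-2$, which contradicts (\ref{ak}). So $q>0$ and we assume
(\ref{half}). By (\ref{w2}) and (\ref{GH}),
\[
H_\pm=(Y\mp1)(2\kappa-1\pm Z)w,\qquad G_--G_+=2(Z-Y-2\alpha)w .
\]
Then (\ref{leaf2}) gives
\begin{equation}\label{star}
2Z(Z-Y-2\alpha)=(\kappa+2-Z)(Y+1)(2\kappa-1-Z),
\end{equation}
and $H_+=0$ shows that $Y=1$ or $Z=1-2\kappa$ on a smaller interval.

If $Y=1$, then (\ref{star}) and (\ref{ak}) give $\kappa(Z-1)=0$. Since
$\kappa=0$ on an interval also implies $Z=Y$, we get $Z=1$, and $\kappa$ is
constant. If $Z=1-2\kappa$, differentiate the first equation (\ref{ak}) to get
$\alpha[(1-6\kappa)\alpha-1+4\kappa]=0$. Multiplication by $Z$ turns this into
$\alpha\kappa^2(2\kappa-3)=0$, that is $\kappa(2\kappa-3)\dot\kappa=0$. Again
$\kappa$ is constant.

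In both cases $Y=Z$ and $\kappa\alpha=0$, so $\kappa(1-\kappa^2)=0$. The
possibility $\kappa=-1$, $Y=Z=3$, $\alpha=0$ violates (\ref{star}), and what
remains is $Y=Z=\pm1$. Now $\lambda_1E=4E-2K$ and $\lambda_0E=6E-4K$. Hence
$M_-=(8+2\kappa-2\kappa^2-4E)w$, and (\ref{dm}) becomes
\[
(5\kappa+3)(E-2)=\kappa(1-\kappa^2)=0 .
\]
Thus $E=2$ and $Y^2=1$ on a dense subset of $I$, and the metric is flat.

In flat space an f-symbol is a set of four Killing one-forms, one for each
Cartesian value of the second index. This gives 40 solutions, of which 10 are
antisymmetric. For the other metrics, adding the multiplets found above gives
the table and the list of metrics with proper f-symbols.

\section{Screw spaces and supercharges}

Let $h=x_i/r$ and $W=B\,dh$, and define $*e^1=e^2$, $*e^2=-e^1$. For the screw
metrics (\ref{screw}), the solution (\ref{sol}) is
\begin{equation}\label{explicit}
\begin{split}
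F_i={}&h\,(e^0\otimes e^0+e^3\otimes e^3-e^1\otimes e^1-e^2\otimes e^2)\\
&+e^0\otimes W+W\otimes e^0+Z\,e^3\otimes{*W}+Z^{-1}\,{*W}\otimes e^3 .
\end{split}
\end{equation}
Evaluating it on the velocity $P$ and comparing with (\ref{RL}) gives
\[
F_i(P,P)=-\frac2a\,S_i+\frac ca\,J_0J_i .
\]
The symmetric part is therefore a combination of the Runge-Lenz tensor and a
product of Killing vectors. This is precisely the type of vector f-symbol
excluded in \cite{CV}, where the calculation for that case was not displayed.

For $\mu>0$ there is a second existence proof, independent of Section 3, which
works in any even dimension. On Euclidean $\mathbb C^p\times\mathbb R$, with
coordinates $(x,x^0)$ and $p\geq2$, consider the screw motion generated by
$V=(ix,\ell)$, $\ell>0$. The quotient $\mathcal M^{2p}$ is complete and
diffeomorphic to $\mathbb R^{2p}$. Such quotients are familiar as Cheeger
deformations \cite{Ch} and from Kaluza-Klein magnetic backgrounds \cite{DGGH}.
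For $p=2$ the Hopf circles of radius $t=|x|$ are shortened by the factor
$\ell/\sqrt{t^2+\ell^2}$, which gives (\ref{screw}) with $\mu=\ell^{-2}$.

Let $\omega$ be a constant real $(1,1)$-form on $\mathbb C^p$. For vectors $P,Q$
orthogonal to $V$ define
\begin{equation}\label{geo}
F_\omega(P,Q)=(dx^0\wedge\omega)(V,AP,Q),
\end{equation}
where $A$ is multiplication by $i$ on $\mathbb C^p$ and zero on $\mathbb R$.
This tensor is invariant under the screw motion, so it descends to
$\mathcal M^{2p}$. A geodesic of $\mathcal M^{2p}$ lifts to a straight line with
constant velocity $P\perp V$. Along this line $V$ changes by a multiple of $AP$.
Hence the covector $(dx^0\wedge\omega)(V,AP,\cdot)$ is constant. It also
annihilates $V$, so it projects to a parallel covector. Thus $F_\omega$ is an
f-symbol. At $x=0$ it equals $\ell\,\omega(i\,\cdot,\cdot)$, an arbitrary
symmetric form invariant under $i$. We get $p^2$ independent f-symbols, which
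are proper whenever $\omega$ is not a multiple of the K\"ahler form.

By O'Neill's formula \cite{ON}, the curvature two-forms of $\mathcal M^{2p}$ are
\begin{equation}\label{curv}
R(P,Q)=2\Psi(P,Q)\,\Psi+\iota_P\Psi\wedge\iota_Q\Psi,\qquad
\Psi(P,Q)=\frac{\langle AP,Q\rangle}{|V|}.
\end{equation}
At $x=0$ the curvature operator has the eigenvalues $\pm\ell^{-2}$ and
$(2p+1)\ell^{-2}$. It is invertible, so the holonomy is $SO(2p)$. These
f-symbols therefore do not come from a parallel vector or a parallel complex
structure.

It remains to decide when (\ref{cubic}) can be solved. Up to the sign of
$\mathcal C$, it reads
\[
D_P\,\mathcal C=T(P),\qquad T(P)=\sum_aR(P,e_a)\wedge F(e_a,\cdot),
\]
with $e_a$ orthonormal. It is solvable in flat space, for the metric, and for
Killing-Yano tensors. On a cylinder, $\xi\otimes dt$ gives the product of the
conserved quantity $\psi^0$ and the Noether charge of $\xi$.

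On Taub-NUT space let a parallel complex structure $\mathcal J_i$ act on forms
as a derivation. It commutes with $D$ and annihilates the curvature two-forms.
Acting on $F(P,\cdot)$ and on $\mathcal C$, it therefore maps solutions of
(\ref{fs}), (\ref{cubic}) to solutions. Apply this to (\ref{fY}). Since
$Y^2\neq1$, both the self-dual and the anti-self-dual parts of $f_Y$ are
non-zero, so the products $\mathcal J_if_Y$ have a non-zero trace-free symmetric
part. They are the unsymmetrized versions of the products in \cite{GR,VV}.
Together with the metric and the Killing-Yano tensors they span all eight
f-symbols, and each of these gives a supercharge.

Finally take (\ref{explicit}) with $\mu\neq0$. In (\ref{curv}) we have
$\Psi=\sqrt\mu\,Z\,(Z\,e^0\wedge e^3+e^1\wedge e^2)$, and the resulting formula
for $R$ also holds for $\mu<0$ by analyticity. The terms of $T(e_0)$ and
$T(e_3)$ which contain $e^0\wedge e^3$ are, respectively,
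\[
Z\phi\;e^0\wedge e^3\wedge{*W},\qquad -\phi\;e^0\wedge e^3\wedge W,\qquad
\phi=\mu Z^2(1+3Z^2).
\]
Suppose that $\mathcal C$ exists. After averaging, it is invariant under
$\partial_\chi$. Let $e^0\wedge e^3\wedge\zeta$ be its part containing
$e^0\wedge e^3$, with $\zeta$ in the span of $e^1,e^2$. The operators $D_{e_0}$
and $D_{e_3}$ preserve this span and annihilate $e^0\wedge e^3$. Moreover
$D_{e_3}\zeta=\nu\,{*\zeta}$ and $D_{e_0}W=0$. The equation along $e_3$ gives
$\zeta=(\phi/\nu)\,{*W}$. The equation along $e_0$ then gives
$d(\phi/\nu)/dt=Z\phi$, which says that $\phi/(\nu C)$ is constant. But
\[
\frac{\phi}{\nu C}=2\mu(1+3Z^2)
\]
is not constant, so $\mathcal C$ does not exist. The f-symbols for which
(\ref{cubic}) is solvable form an $SU(2)$-invariant subspace. On a non-flat
screw space this subspace is therefore spanned by the metric and $f_Y$. This
completes the proof of the theorem.

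\section{Conclusions}

The f-symbols of every metric (\ref{metric}) are now known. Within the
Iwai-Katayama class the non-existence statement holds, with no restriction on
the form of the f-symbol, outside the original Taub-NUT metric and the two
families $b=d=0$ and $c=d=0$. On the first family the Runge-Lenz vector comes
from a triplet of proper f-symbols. The construction (\ref{geo}) extends them to
complete spaces with holonomy $SO(2p)$. We know of no earlier proper f-symbols
on spaces of generic holonomy.

These examples also show that the second condition of Gibbons, Rietdijk and van
Holten does not follow from the first. Apart from flat space and the cylinders,
the original Taub-NUT metric is the only metric (\ref{metric}) on which a proper
f-symbol generates a supersymmetry. Whether the Runge-Lenz vector of the other
extended metrics has spin corrections of a different origin is a separate
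question, which is not decided here.

\end{document}
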